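\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\pO}{\partial\Omega}
\newcommand{\1}{{\mathds 1}}

\title[Carleson perturbations via positive potentials]{Carleson Perturbations of the Regularity Problem via Positive Potentials}
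\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dai, Feneuil and Mayboroda on Carleson perturbations of the regularity problem. It covers their whole setting: uniform domains with Ahlfors regular boundaries of any dimension, non-symmetric coefficients, perturbations of any size, and all exponents $1<q<\infty$. We apply duality to the difference of the two solutions instead of its gradient, so that the dual objects are positive potentials. The maximum principle bounds them by a solution of the adjoint equation, and a single test function gives a Carleson estimate for their truncations. No square function estimate, good-$\lambda$ inequality, sawtooth domain or pole at infinity is needed.
\end{abstract}

\maketitle

{\bf Keywords:} regularity problem, Carleson perturbations, Green potentials, degenerate elliptic operators.

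\medskip

{\bf MSC2020:} 35J25 (primary), 31B25, 35J70, 42B37.

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

Dahlberg \cite{Dah} and Fefferman, Kenig and Pipher \cite{FKP} showed that solvability of the Dirichlet problem with data in some $L^p$ passes from one elliptic operator to another when the difference of the coefficients satisfies a quadratic Carleson condition. Kenig and Pipher \cite{KP} proved the analogue for the regularity problem, for symmetric operators on a ball. Dai, Feneuil and Mayboroda \cite{DaiFM} extended it to non-symmetric operators on uniform domains, whose boundaries may have high codimension.

The proofs in \cite{KP} and \cite{DaiFM} have the same structure. The non-tangential norm of $\nabla(u_1-u_0)$, where $u_0$ and $u_1$ are the two solutions, is written as a pairing with a vector field $\vec h$. One solves the adjoint equation with right-hand side $\diver \vec h$, and proves two estimates for the solution $v$. The non-tangential maximal function of $v$ is bounded through a decomposition of the Green function. The square function of $v$ is then bounded by a good-$\lambda$ argument on sawtooth regions.

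As far as we know, this is still the only route to the theorem. Feneuil's short treatment of Dahlberg--Kenig--Pipher operators \cite{Fen} imports both estimates from \cite{DaiFM}, and Ulmer's parabolic theorem \cite{Ulm} follows the outline of \cite{KP}. In their recent work on the Poisson--Neumann problem, Feneuil and Li \cite{FL} also obtain their square function bounds from a good-$\lambda$ argument. The Poisson estimates of Mourgoglou, Poggi and Tolsa \cite{MPT}, extended to mixed dimensions by Mand\^o \cite{Man}, control the maximal function of $v$ but not its square function. Applied directly, they call for a Carleson condition on the first power of the disagreement, which is more restrictive than the quadratic one.

In this article we change the duality. The first estimate then reduces to the maximum principle, and the second is no longer required.

\subsection{The setting}

Let $n\ge 2$ and $0<d<n$. We work in an open set $\Omega\subset\R^n$ whose boundary carries a measure $\sigma$ with
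\begin{equation}\label{AR}
C_\sigma^{-1}r^d\le\sigma(\Delta(x,r))\le C_\sigma r^d\qquad\text{for }x\in\pO,\ r>0,
\end{equation}
where $\Delta(x,r):=B(x,r)\cap\pO$. Put
\[
\delta(X):=\dist(X,\pO),\quad w:=\delta^{d+1-n},\quad dm:=w\,dX,\quad B_X:=B(X,\delta(X)/4).
\]
An \emph{elliptic operator} is an operator $\cL=-\diver(w\A\nabla)$, where $\A$ is a real measurable matrix function such that
\begin{equation}\label{ELL}
\A(X)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|\A(X)\xi\cdot\zeta|\le\lambda^{-1}|\xi||\zeta|\qquad\text{for }X\in\Omega,\ \xi,\zeta\in\R^n.
\end{equation}
Its adjoint $\cL^*$ has matrix $\A^T$. If $\omega^X$ is the elliptic measure of $\cL$, the \emph{solution with data} $f\in C_c(\pO)$ is $u_f(X):=\int f\,d\omega^X$. With $\gamma(x):=\{X\in\Omega:\ |X-x|\le2\delta(X)\}$, the non-tangential maximal functions are
\[
N(u)(x):=\sup_{\gamma(x)}|u|,\qquad \wt N(u)(x):=\sup_{X\in\gamma(x)}\Big(\fint_{B_X}|u|^2\,dY\Big)^{1/2}.
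\]
We write $\|\cdot\|_p$ for the norm of $L^p(\pO,\sigma)$, and $p'$ for the conjugate exponent.

\begin{Def}[Dirichlet problem]
We say that the Dirichlet problem for $\cL$ is solvable in $L^p$ if there is a constant $C_D$ such that
\begin{equation}\label{Dp}
\|N(u_f)\|_p\le C_D\|f\|_p\qquad\text{for all }f\in C_c(\pO).
\end{equation}
\end{Def}

\subsection{Main result}

Given two elliptic operators $\cL_i=-\diver(w\A_i\nabla)$, $i=0,1$, set $\E:=\A_0-\A_1$ and $a(X):=\sup_{B_X}|\E|$. The Carleson condition on their disagreement is
\begin{equation}\label{CM}
\int_{B(x,r)\cap\Omega}a(X)^2\,\frac{dX}{\delta(X)^{n-d}}\le Mr^d\qquad\text{for }x\in\pO,\ r>0.
\end{equation}

\begin{Th}\label{main}
Let $\Omega$ be a uniform domain (Definition \ref{uniform}), let $1<q<\infty$, and let $\cL_0,\cL_1$ be elliptic operators that satisfy \eqref{CM}. Suppose that the Dirichlet problem for $\cL_1^*$ is solvable in $L^{q'}$. Given $f\in C_c(\pO)$, let $u_i$ be the solution of $\cL_iu_i=0$ with data $f$. If $\wt N(\nabla u_0)\in L^q$, then
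\begin{equation}\label{diff}
\|\wt N(\nabla u_1-\nabla u_0)\|_q\le CM^{1/2}\|\wt N(\nabla u_0)\|_q,
\end{equation}
and consequently
\begin{equation}\label{full}
\|\wt N(\nabla u_1)\|_q\le(1+CM^{1/2})\|\wt N(\nabla u_0)\|_q.
\end{equation}
Here $C$ depends only on $n$, $\lambda$, $q$, the uniform constants of $\Omega$, and the constant $C_D$ of $\cL_1^*$.
\end{Th}

\begin{Rem}
This is \cite[Theorem 1.3]{DaiFM}. In the arXiv version of that paper, the factor in \eqref{full} is written $CM$. That form follows from \eqref{full} when $M\ge1$. It cannot be taken literally for small $M$, since the pair $\cL_0=\cL_1$ satisfies \eqref{CM} for every $M>0$.
\end{Rem}

The regularity problem in $L^q$ asks for a bound on $\|\wt N(\nabla u_f)\|_q$ by a Sobolev norm of $f$, and \eqref{full} carries any such bound from $\cL_0$ to $\cL_1$. The stability statements of \cite[Corollary 1.6]{DaiFM} are deduced there from this theorem and from results on the Dirichlet problem. We leave that deduction unchanged.

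\subsection{The method and its sources}

Let $F=u_1-u_0$. By the Caccioppoli inequality, it is enough to estimate the scalar function $F/\delta$. Duality then produces a scalar density, which we split according to its sign. So the dual function $v$ solves $\cL_1^*v=\rho$ with $\rho\ge0$. Positivity is used twice.
\begin{enumerate}[label=(\alph*)]
\item The maximum principle gives $v\le U$, where $U$ solves $\cL_1^*U=0$ with explicit boundary data. The Dirichlet hypothesis applies directly to $U$.
\item The truncations $\min(v,t)$ are bounded supersolutions, and they satisfy a Carleson estimate that does not depend on $\rho$. We get it by testing the equation with $(t-v)_+\Phi$, where $\Phi$ is a potential that lies above $\delta$. A Vitali-type selection produces $\Phi$.
\end{enumerate}
It remains to apply Carleson's inequality on each set $\{2^{k-1}\le v<2^k\}$ and to sum a geometric series.

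Several ingredients are borrowed. Pairing $F$ with a solution of an adjoint Poisson problem is the idea of \cite{KP}, and Lemma \ref{dual} is a scalar variant of \cite[Lemmas 4.1 and 4.4]{DaiFM}. The bound on $N(v)$ that results from (a) is known, see \cite{KP,DaiFM,MPT,Man}. Our proof of it is the comparison argument behind the easy half of the estimate of Caffarelli, Fabes, Mortola and Salsa \cite{CFMS}. For bounded \emph{solutions}, the Carleson estimate in (b) is well known, see \cite{CHMT} and the references there; the use of a Green function as a weight is already in \cite{DJK}. Energy bounds for truncations are standard for equations with measure data \cite{BG}. Finally, Step 1 of Lemma \ref{barrier} discards balls on which elliptic measure has low density, as in the stopping time constructions of \cite{HLMN,GMT,CHM}. What we believe to be new is the reduction to positive potentials, and the replacement of the square function estimate by (b).

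\subsection{Plan of the article}

Section \ref{Sback} lists the background that we use. All of it holds for every elliptic operator, with no solvability or Carleson hypothesis, and no result of \cite{DaiFM} is used. Section \ref{Spot} proves (a) and (b), and Section \ref{Sproof} proves Theorem \ref{main}.

The notation $A\lesssim B$ means $A\le CB$, with $C$ depending at most on the parameters listed in Theorem \ref{main}, and $A\approx B$ means $A\lesssim B\lesssim A$. Averages over balls in $\Omega$ are taken with respect to Lebesgue measure.

\section{Assumptions and elliptic theory}\label{Sback}

\subsection{Assumptions on the domain}

\begin{Def}[Uniform domain]\label{uniform}
The set $\Omega$ is uniform if it satisfies \eqref{AR} and the following two conditions.
\begin{enumerate}[label=(\roman*)]
\item There is $c_0>0$ such that each ball $B(x,r)$ centered on $\pO$ contains a point $X$ with $B(X,c_0r)\subset\Omega$. We call $X$ a \emph{corkscrew point} for $\Delta(x,r)$.
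\item For each $\kappa>1$ there is $N_\kappa$ such that any $X,Y\in\Omega$ with $|X-Y|\le \kappa\min\{\delta(X),\delta(Y)\}$ are joined by a \emph{Harnack chain}: a sequence of at most $N_\kappa$ balls $B_i$ with $2B_i\subset\Omega$, each meeting the next.
\end{enumerate}
The uniform constants of $\Omega$ are $d$, $C_\sigma$, $c_0$ and the $N_\kappa$.
\end{Def}

From now on $\Omega$ is uniform. For $X\in\Omega$ and $\kappa\ge1$, put
\[
\Delta_X:=\pO\cap B(X,3\delta(X)),\qquad\kappa\Delta_X:=\pO\cap B(X,3\kappa\delta(X)).
\]
Both $\Delta_X$ and its subset $\pO\cap B(X,2\delta(X))$ have measure comparable to $\delta(X)^d$, and $X\in\gamma(x)$ for every $x$ in that subset. Hence
\begin{equation}\label{point}
|h(X)|\lesssim\fint_{\Delta_X}N(h)\,d\sigma.
\end{equation}
We denote by $\cM$ the Hardy--Littlewood maximal operator on $(\pO,\sigma)$, which is bounded on $L^p$ for $p>1$.

\subsection{Carleson measures}

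The set $\{X:\ Y\in B_X\}$ contains $B(Y,\delta(Y)/5)$ and is contained in $B(Y,\delta(Y)/3)$. So Fubini's theorem gives
\begin{equation}\label{fubini}
\int_\Omega\Big(\fint_{B_X}g\,dY\Big)dm(X)\approx\int_\Omega g\,dm\qquad\text{for }g\ge0.
\end{equation}
For a measure $\nu$ on $\Omega$, let $\|\nu\|_{\mathcal C}$ be the supremum of $r^{-d}\nu(B(x,r)\cap\Omega)$ over $x\in\pO$ and $r>0$. Carleson's inequality states that
\begin{equation}\label{carleson}
\int_\Omega h\,d\nu\lesssim\|\nu\|_{\mathcal C}\int_{\pO}N(h)\,d\sigma
\end{equation}
for lower semicontinuous $h\ge0$. Indeed, Vitali's lemma applied to the balls $B(X,2\delta(X))$ with $h(X)>t$ shows that $\nu\{h>t\}\lesssim\|\nu\|_{\mathcal C}\,\sigma\{N(h)>t\}$.

\subsection{Basic elliptic theory}

Let $\cL$ be an elliptic operator. On each ball $3B_X$ the weight $w$ is comparable to a constant. The classical interior theory therefore applies: the inequalities of Caccioppoli, Moser and Harnack, continuity of solutions, and the strong maximum principle \cite[Chapter 8]{GT}. The boundary theory that we recall next is taken from \cite{DFM}.

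Let $W:=\{u\in W^{1,2}_{loc}(\Omega):\ \nabla u\in L^2(m)\}$. Functions in $W$ have a trace on $\pO$, and the trace commutes with truncations. The space $W_0$ of functions with zero trace is the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla u\|_{L^2(m)}$, and $W_0\cap L^\infty$ is an algebra. The Poincar\'e inequality \cite[Section 7]{DFM} gives
\begin{equation}\label{poincare}
\int_{B(x,r)\cap\Omega}u^2\,dm\lesssim r^2\int_\Omega|\nabla u|^2\,dm\qquad\text{for }u\in W_0,\ x\in\pO,\ r>0.
\end{equation}
If $u\in W_0$ solves $\cL u=0$ near a point $x\in\pO$, then $u(X)\to0$ as $X\to x$ \cite[Lemma 11.32]{DFM}.

\begin{Def}[Potentials]
A \emph{density} is a bounded measurable function $\rho\ge0$ with compact support in $\Omega$. Its \emph{potential} $P\rho$ is the element of $W_0$, given by the Lax--Milgram theorem, such that
\begin{equation}\label{pot}
\int_\Omega\A\nabla P\rho\cdot\nabla\varphi\,dm=\int_\Omega\rho\,\varphi\,dX\qquad\text{for }\varphi\in W_0.
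\end{equation}
The potential for the adjoint operator is denoted by $P^*\rho$.
\end{Def}

Testing with the negative part shows that $P\rho\ge0$, so $P$ preserves order. By the interior theory, $P\rho$ is continuous in $\Omega$, and it is strictly positive unless $\rho=0$ almost everywhere.

\subsection{Elliptic measure and the Green function}

Let $\omega^X$ and $\omega_*^X$ be the elliptic measures of $\cL$ and $\cL^*$. They are regular Borel probability measures on $\pO$, and $X\mapsto\omega^X(E)$ solves $\cL u=0$ for each Borel set $E$.

\begin{Prop}[{\cite[Sections 12, 14 and 15]{DFM}}]\label{theory}
Let $x\in\pO$ and $r>0$.
\begin{enumerate}[label=(\roman*)]
\item For $f\in C_c(\pO)$, the solution $u_f\in W^{1,2}_{loc}(\Omega)$ extends continuously to $\overline\Omega$ with boundary values $f$. If $f$ is also Lipschitz, then $u_f\in W$ and $\Tr u_f=f$.
\item $\omega^X(\Delta_X)\gtrsim1$ for $X\in\Omega$.
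\item $\omega^Z(\Delta(x,2r))\lesssim\omega^Z(\Delta(x,r))$ for $Z\in\Omega\setminus B(x,4r)$.
\item There is a Green function $G\ge0$ such that $G(\cdot,Z)$ solves $\cL u=0$ in $\Omega\setminus\{Z\}$ and $P\rho(Y)=\int G(Y,Z)\rho(Z)\,dZ$ for smooth densities $\rho$. The Green function of $\cL^*$ is $G_*(Z,Y)=G(Y,Z)$.
\item If $Y$ is a corkscrew point for $\Delta(x,r)$ and $Z\in\Omega\setminus B(x,2r)$, then $\omega^Z(\Delta(x,r))\approx r^{d-1}G(Z,Y)$.
\end{enumerate}
\end{Prop}

We use (v) only for $\cL^*$, in the following form: there is $\Lambda\ge1$, depending on the uniform constants, such that
\begin{equation}\label{cfms}
\omega_*^Z(5\Delta_Y)\lesssim\delta(Y)^{d-1}G(Y,Z)\qquad\text{whenever }\delta(Z)\ge\Lambda\delta(Y).
\end{equation}
To obtain it, enclose $5\Delta_Y$ in a boundary ball of radius $16\delta(Y)$, and join $Y$ to a corkscrew point for that ball. The doubled balls of the Harnack chain stay in $\{\delta\lesssim\delta(Y)\}$, so they avoid $Z$ if $\Lambda$ is large.

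Property (iii) serves only for the qualitative fact that
\begin{equation}\label{decay}
u_f(Z)\to0\quad\text{as }|Z|\to\infty,\qquad\text{for }f\in C_c(\pO).
\end{equation}
Indeed, let $\supp f\subset\Delta(x,r)$. Pick $y_i\in\pO$ such that $R_i:=|y_i-x|$ satisfies $R_1\ge r$ and $R_{i+1}\ge3R_i$. The balls $\Delta(y_i,R_i/2)$ are disjoint, and $\Delta(x,r)\subset\Delta(y_i,2R_i)$. For any fixed $k$ and all large $|Z|$, (iii) gives $k\,\omega^Z(\Delta(x,r))\lesssim\sum_{i\le k}\omega^Z(\Delta(y_i,R_i/2))\le1$.

\section{Green potentials}\label{Spot}

\subsection{A solution above a potential}

For $X\in\Omega$, let $e_X:=|2B_X|^{-1}\1_{2B_X}$, and fix a Lipschitz function $\psi_X$ on $\pO$ with $\1_{\Delta_X}\le\psi_X\le\1_{2\Delta_X}$.

\begin{Lemma}\label{majorant}
For every elliptic operator and every $X\in\Omega$,
\[
Pe_X\lesssim\delta(X)^{1-d}\,u_{\psi_X}\qquad\text{in }\Omega.
\]
\end{Lemma}

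\begin{proof}
Write $v=Pe_X$, $r=\delta(X)$ and $I=(\fint_{3B_X}v^2)^{1/2}$. Since $m(3B_X)\approx r^{d+1}$, the inequality \eqref{poincare} and the equation \eqref{pot} with $\varphi=v$ give
\[
I^2\lesssim r^{1-d}\int_\Omega|\nabla v|^2\,dm\lesssim r^{1-d}\fint_{2B_X}v\lesssim r^{1-d}I.
\]
By local boundedness \cite[Theorem 8.17]{GT},
\[
\sup_{2B_X}v\lesssim I+r^2w(X)^{-1}\|e_X\|_\infty\lesssim r^{1-d}.
\]
On the other hand, $u_{\psi_X}\gtrsim1$ on $2B_X$, by Proposition \ref{theory}(ii) and Harnack's inequality. So for a large constant $C$, the function $\varphi:=(v-Cr^{1-d}u_{\psi_X})_+$ vanishes on $2B_X$. It lies in $W_0$ because $\psi_X\ge0$. Testing the equations of $v$ and $u_{\psi_X}$ with $\varphi$, we get $\int\A\nabla\varphi\cdot\nabla\varphi\,dm=\int e_X\varphi\,dY=0$. Hence $\varphi=0$.
\end{proof}

Let $C_0(\Omega)$ be the space of continuous functions on $\Omega$ that tend to $0$ at $\pO$ and at infinity.

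\begin{Cor}\label{C0}
Every potential belongs to $C_0(\Omega)$, and in particular is bounded.
\end{Cor}

\begin{proof}
A density lies below a finite linear combination of the $e_X$. So its potential tends to $0$ at infinity, by Lemma \ref{majorant} and \eqref{decay}. It tends to $0$ at $\pO$ because it lies in $W_0$ and is a solution near $\pO$.
\end{proof}

\subsection{A potential above the distance to the boundary}

In the rest of this section, we assume that the Dirichlet problem for $\cL^*$ is solvable in $L^{q'}$. By \eqref{point}, H\"older's inequality and \eqref{Dp}, we have $|\int f\,d\omega_*^Z|\lesssim\delta(Z)^{-d/q'}\|f\|_{q'}$ for $f\in C_c(\pO)$. Since both measures are regular,
\begin{equation}\label{small}
\omega_*^Z(E)\lesssim\Big(\frac{\sigma(E)}{\delta(Z)^d}\Big)^{1/q'}\qquad\text{for }Z\in\Omega\text{ and Borel sets }E\subset\pO.
\end{equation}

\begin{Lemma}\label{barrier}
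Let $x\in\pO$, $r>0$, and let $K$ be a compact subset of $B(x,r)\cap\Omega$. There is a density $\mu$ such that
\[
P\mu\ge\delta\ \text{ on }K\qquad\text{and}\qquad\int_\Omega\mu\,dX\lesssim r^d.
\]
The implicit constant does not depend on $K$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: One pole.} We claim that there is a constant $\eta\approx1$ with the following property. For each $X\in\Omega$, there are a density $\mu_X$ of integral $\delta(X)^d$ and a Borel set $E_X\subset\Delta_X$ such that $\sigma(E_X)\gtrsim\delta(X)^d$ and
\begin{equation}\label{onepole}
P\mu_X(Y)\ge\eta\,\delta(Y)\qquad\text{whenever }\delta(Y)\le\delta(X)\text{ and }\Delta_Y\cap E_X\ne\emptyset.
\end{equation}

Write $s=\delta(X)$. The corkscrew condition gives a point $Z$ with $\delta(Z)\ge2\Lambda s$ and $|Z-X|\lesssim s$. Let $\mu_X$ be any smooth density supported in $B_Z$ with integral $s^d$. If $\delta(Y)\le s$, then Harnack's inequality and \eqref{cfms} give
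\begin{equation}\label{avg}
s^d\,\omega_*^Z(5\Delta_Y)\lesssim\int_{B_Z}\omega_*^{Z'}(5\Delta_Y)\,\mu_X(Z')\,dZ'\lesssim\delta(Y)^{d-1}P\mu_X(Y).
\end{equation}
Call $Y$ \emph{bad} if $\delta(Y)\le s$, $\Delta_Y$ meets $\Delta_X$, and $P\mu_X(Y)<\eta\,\delta(Y)$. Let $O$ be the union of the $\Delta_Y$ over all bad $Y$, and set $E_X:=\Delta_X\setminus O$. Then \eqref{onepole} holds by construction.

By Vitali's lemma, there are bad points $Y_i$ such that the $\Delta_{Y_i}$ are disjoint and the $5\Delta_{Y_i}$ cover $O$. All the $\Delta_{Y_i}$ lie in $3\Delta_X$, so \eqref{avg} yields
\[
\omega_*^Z(O)\lesssim\eta\,s^{-d}\sum_i\delta(Y_i)^d\lesssim\eta\,s^{-d}\sigma(3\Delta_X)\lesssim\eta.
\]
But $\omega_*^Z(\Delta_X)\gtrsim1$, by Proposition \ref{theory}(ii) and a Harnack chain from $X$ to $Z$. If we fix $\eta$ small enough, then $\omega_*^Z(E_X)\gtrsim1$, and \eqref{small} gives $\sigma(E_X)\gtrsim s^d$. The claim is proved.

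\medskip

\textbf{Step 2: Selection of the poles.} Set $K_0:=K$. As long as $K_{j-1}$ is not empty, choose a point $X_j\in K_{j-1}$ at which $\delta$ is largest, and put
\[
K_j:=\{Y\in K_{j-1}:\ \Delta_Y\cap E_{X_j}=\emptyset\}.
\]
The condition on $Y$ reads $\dist(Y,E_{X_j})\ge3\delta(Y)$, so $K_j$ is compact. For $i<j$, the set $\Delta_{X_j}$ contains $E_{X_j}$ and misses $E_{X_i}$. Thus the $E_{X_j}$ are disjoint subsets of $\Delta(x,4r)$, and
\[
\sum_j\delta(X_j)^d\lesssim\sum_j\sigma(E_{X_j})\lesssim r^d.
\]
Since $\delta$ is bounded below on $K$, the process stops after finitely many steps. Each $Y\in K$ therefore lies in some $K_{j-1}\setminus K_j$. This implies $\delta(Y)\le\delta(X_j)$ and $\Delta_Y\cap E_{X_j}\ne\emptyset$, so that $P\mu_{X_j}(Y)\ge\eta\,\delta(Y)$ by \eqref{onepole}. We take $\mu:=\eta^{-1}\sum_j\mu_{X_j}$.
\end{proof}

\subsection{The Carleson estimate for truncated potentials}

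\begin{Lemma}\label{trunc}
Let $v=P^*\rho$ for a density $\rho$. For all $t>0$, $x\in\pO$ and $r>0$,
\[
\int_{B(x,r)\cap\{v<t\}}|\nabla v|^2\,\delta\,dm\lesssim t^2r^d.
\]
The implicit constant does not depend on $\rho$.
\end{Lemma}

\begin{proof}
Fix a compact set $K\subset B(x,r)\cap\Omega$, and let $\Phi=P\mu$ be the potential given by Lemma \ref{barrier}. Put $z:=\min(v,t)$. Both $z$ and $\Phi$ lie in $W_0\cap L^\infty$, so $(t-z)\Phi$ is a non-negative element of $W_0$. Its gradient vanishes almost everywhere on $\{v\ge t\}$, and $\nabla v=\nabla z$ on $\{v<t\}$. As $\rho\ge0$, the equation of $v$ gives
\[
0\le\int_\Omega\A^T\nabla z\cdot\nabla[(t-z)\Phi]\,dm.
\]
We expand the gradient, and then use the equation of $\Phi$:
\begin{align*}
\lambda\int_\Omega|\nabla z|^2\,\Phi\,dm&\le\int_\Omega(t-z)\,\A^T\nabla z\cdot\nabla\Phi\,dm
=\int_\Omega\A\nabla\Phi\cdot\nabla\Big(tz-\frac{z^2}2\Big)\,dm\\
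&=\int_\Omega\Big(tz-\frac{z^2}2\Big)\mu\,dX\lesssim t^2r^d.
\end{align*}
Since $\Phi\ge\delta$ on $K$, and $K$ is arbitrary, the lemma is proved.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{Sproof}

We now assume the hypotheses of Theorem \ref{main}, and $P^*$ denotes the potential for $\cL_1^*$. Set $F:=u_1-u_0$. By Proposition \ref{theory}(i) and \eqref{decay}, $F\in C_0(\Omega)\cap W^{1,2}_{loc}(\Omega)$. Subtracting the equations of $u_1$ and $u_0$, we get
\begin{equation}\label{eqF}
\int_\Omega\A_1\nabla F\cdot\nabla\varphi\,dm=\int_\Omega\E\nabla u_0\cdot\nabla\varphi\,dm
\end{equation}
for every $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$. We shall use the continuous functions
\[
D(X):=\frac1{\delta(X)}\fint_{2B_X}|F|\qquad\text{and}\qquad h(X):=\Big(\fint_{B_X}|\nabla u_0|^2\Big)^{1/2}.
\]
Note that $N(h)=\wt N(\nabla u_0)$. There are four steps.
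\begin{enumerate}
\item Lemma \ref{local} reduces \eqref{diff} to a bound on $\|N(D)\|_q$.
\item Lemma \ref{dual} bounds $\|N(D)\|_q$ by integrals $\int F\rho\,dX$, where $v=P^*\rho$ lies below a solution $U$ with $\|N(U)\|_{q'}\le1$.
\item Lemma \ref{pairing} bounds $\int F\rho\,dX$ by $\int|\E||\nabla u_0||\nabla v|\,dm$.
\item Lemma \ref{levels} bounds the last integral by $CM^{1/2}\int N(h)N(U)\,d\sigma$.
\end{enumerate}

\subsection{Removing the gradient}

\begin{Lemma}\label{local}
We have $\wt N(\nabla F)\lesssim N(D)+M^{1/2}\cM(N(h))$ on $\pO$.
\end{Lemma}

\begin{proof}
Since $a\ge|\E(Y)|$ on $B(Y,\delta(Y)/5)$, the condition \eqref{CM} implies $|\E|\lesssim M^{1/2}$. Let $X\in\gamma(x)$. On $2B_X$ write $F=F'+F''$, where $F'\in W^{1,2}_0(2B_X)$ solves \eqref{eqF} in $2B_X$, so that $\cL_1F''=0$ there. The energy estimate and Poincar\'e's inequality give
\[
\Big(\fint_{2B_X}|\nabla F'|^2\Big)^{1/2}+\frac1{\delta(X)}\fint_{2B_X}|F'|\lesssim M^{1/2}\Big(\fint_{2B_X}|\nabla u_0|^2\Big)^{1/2}.
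\]
The Caccioppoli and Moser inequalities give $(\fint_{B_X}|\nabla F''|^2)^{1/2}\lesssim\delta(X)^{-1}\fint_{2B_X}|F''|$. Therefore
\[
\Big(\fint_{B_X}|\nabla F|^2\Big)^{1/2}\lesssim D(X)+M^{1/2}\Big(\fint_{2B_X}|\nabla u_0|^2\Big)^{1/2}.
\]
Finally, $2B_X$ is covered by a bounded number of balls $B_Y$ with $Y\in2B_X$, and for each of them \eqref{point} gives $h(Y)\lesssim\cM(N(h))(x)$.
\end{proof}

\subsection{Duality and the density $\rho$}

Call a density $\rho$ \emph{admissible} if $P^*\rho\le U$ in $\Omega$ for some solution $U$ of $\cL_1^*U=0$ with $\|N(U)\|_{q'}\le1$.

\begin{Lemma}\label{dual}
We have $\|N(D)\|_q\lesssim\sup\big|\int_\Omega F\rho\,dX\big|$, where the supremum is taken over all admissible densities $\rho$.
\end{Lemma}

\begin{proof}
Let $(X_j)_{j\ge1}$ be dense in $\Omega$. The cone $\gamma(x)$ is contained in the open set $\{X:\ x\in\Delta_X\}$, so $N(D)\le\sup_jD(X_j)\1_{\Delta_{X_j}}$. By monotone convergence, it suffices to bound the $L^q$ norm of a finite maximum
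\[
\Theta:=\max_{j\le J}D(X_j)\1_{\Delta_{X_j}}=\sum_{j\le J}D(X_j)\1_{S_j},
\]
where the $S_j\subset\Delta_{X_j}$ are suitable disjoint Borel sets. Choose $g\ge0$ with $\|g\|_{q'}=1$ and $\|\Theta\|_q=\int\Theta g\,d\sigma$. Put $c_j:=\int_{S_j}g\,d\sigma$ and
\[
\rho:=\sum_{j\le J}\frac{c_j}{\delta(X_j)}\,e_{X_j},\qquad\psi:=\sum_{j\le J}\frac{c_j}{\delta(X_j)^d}\,\psi_{X_j}\in C_c(\pO).
\]
With $\rho_\pm:=\rho\1_{\{\pm F>0\}}$, we have
\begin{equation}\label{split}
\|\Theta\|_q=\sum_{j\le J}c_jD(X_j)=\int_\Omega|F|\rho\,dX=\int_\Omega F\rho_+\,dX-\int_\Omega F\rho_-\,dX.
\end{equation}
Let $U$ be the solution of $\cL_1^*U=0$ with data $\psi$. Lemma \ref{majorant}, applied to $\cL_1^*$, gives $P^*\rho_\pm\le P^*\rho\lesssim U$. For any non-negative $\xi\in L^q$,
\[
\int_{\pO}\psi\,\xi\,d\sigma\lesssim\sum_{j\le J}c_j\fint_{2\Delta_{X_j}}\xi\,d\sigma\lesssim\sum_{j\le J}\int_{S_j}g\,\cM\xi\,d\sigma\le\|\cM\xi\|_q\lesssim\|\xi\|_q.
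\]
Hence $\|\psi\|_{q'}\lesssim1$, and the Dirichlet hypothesis gives $\|N(U)\|_{q'}\lesssim1$. So $\rho_+/C$ and $\rho_-/C$ are admissible for some $C\approx1$, and we conclude by \eqref{split}.
\end{proof}

\subsection{Pairing $F$ with a potential}

\begin{Lemma}\label{pairing}
If $v=P^*\rho$ for a density $\rho$, then
\[
\Big|\int_\Omega F\rho\,dX\Big|\le\int_\Omega|\E|\,|\nabla u_0|\,|\nabla v|\,dm.
\]
\end{Lemma}

When $f$ is Lipschitz, $F$ lies in $W_0$, and it suffices to test the equation of $v$ with $F$ and \eqref{eqF} with $v$. The cut-off below is needed only because $f$ is merely continuous.

\begin{proof}
We may assume that $\rho$ is not zero almost everywhere, so that $v>0$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\epsilon>0$, set $\chi_\epsilon:=\chi(v/\epsilon)$ and $v_\epsilon:=\int_0^v\chi(s/\epsilon)\,ds$, so that $\nabla v_\epsilon=\chi_\epsilon\nabla v$. Both functions are supported in $\{v\ge\epsilon\}$, which is compact by Corollary \ref{C0}. Test the equation of $v$ with $F\chi_\epsilon$, and then use \eqref{eqF} with $\varphi=v_\epsilon$:
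\begin{align*}
\int_\Omega F\chi_\epsilon\,\rho\,dX&=\int_\Omega\A_1\nabla F\cdot\nabla v_\epsilon\,dm+\int_\Omega F\,\A_1^T\nabla v\cdot\nabla\chi_\epsilon\,dm\\
&=\int_\Omega\chi_\epsilon\,\E\nabla u_0\cdot\nabla v\,dm+\int_\Omega F\,\A_1^T\nabla v\cdot\nabla\chi_\epsilon\,dm.
\end{align*}
The function $\A_1^T\nabla v\cdot\nabla\chi_\epsilon$ is non-negative and vanishes outside $\{v\le2\epsilon\}$. By the equation of $v$, its integral against $dm$ is $\int\chi_\epsilon\rho\,dX$. So the last term is at most $\sup_{\{v\le2\epsilon\}}|F|\int\rho\,dX$ in absolute value. This tends to $0$ with $\epsilon$, because $F\in C_0(\Omega)$ and $v$ has a positive lower bound on each compact subset of $\Omega$. Since $\chi_\epsilon=1$ on $\supp\rho$ for small $\epsilon$, the lemma is proved.
\end{proof}

\subsection{Summing over the level sets of $v$}

\begin{Lemma}\label{levels}
Let $v=P^*\rho$ for a density $\rho$, and suppose that $v\le U$ in $\Omega$, where $\cL_1^*U=0$. Then
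\[
\int_\Omega|\E|\,|\nabla u_0|\,|\nabla v|\,dm\lesssim M^{1/2}\int_{\pO}N(h)\,N(U)\,d\sigma.
\]
\end{Lemma}

\begin{proof}
Again we may assume that $v>0$. For $k\in\mathbb Z$, put
\[
\Omega_k:=\{2^{k-1}\le v<2^k\},\quad b_k(X):=\Big(\fint_{B_X}|\nabla v|^2\1_{\Omega_k}\Big)^{1/2},\quad d\nu_k:=a\,b_k\,dm.
\]
Let $B=B(x,r)$ be centered on $\pO$. If $X\in B\cap\Omega$, then $B_X\subset2B$. So \eqref{fubini} and Lemma \ref{trunc} give
\[
\int_{B\cap\Omega}b_k^2\,\delta\,dm\lesssim\int_{2B\cap\{v<2^k\}}|\nabla v|^2\,\delta\,dm\lesssim4^kr^d.
\]
The condition \eqref{CM} says that $\int_{B\cap\Omega}a^2\delta^{-1}\,dm\le Mr^d$. By the Cauchy--Schwarz inequality,
\[
\|\nu_k\|_{\mathcal C}\lesssim M^{1/2}\,2^k.
\]
If $b_k(X)\ne0$, then $U\ge v\ge2^{k-1}$ somewhere in $B_X$, and Harnack's inequality gives $U(X)>c2^k$ for a constant $c\approx1$. We now use \eqref{fubini}, the Cauchy--Schwarz inequality on each $B_X$, and \eqref{carleson}:
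\[
\int_{\Omega_k}|\E|\,|\nabla u_0|\,|\nabla v|\,dm\lesssim\int_\Omega h\,\1_{\{U>c2^k\}}\,d\nu_k\lesssim M^{1/2}\,2^k\int_{\{N(U)>c2^k\}}N(h)\,d\sigma.
\]
To finish, sum over $k$ and note that $\sum_k2^k\1_{\{N(U)>c2^k\}}\lesssim N(U)$.
\end{proof}

\subsection{Conclusion}

Let $\rho$ be admissible, with majorant $U$. By Lemmas \ref{pairing} and \ref{levels} and H\"older's inequality,
\[
\Big|\int_\Omega F\rho\,dX\Big|\lesssim M^{1/2}\|N(h)\|_q\|N(U)\|_{q'}\le M^{1/2}\|\wt N(\nabla u_0)\|_q.
\]
Lemma \ref{dual} then gives $\|N(D)\|_q\lesssim M^{1/2}\|\wt N(\nabla u_0)\|_q$. Lemma \ref{local} and the boundedness of $\cM$ on $L^q$ yield \eqref{diff}, and \eqref{full} follows by the triangle inequality. Theorem \ref{main} is proved. \qed

\begin{thebibliography}{HLMN}

\bibitem[BG]{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

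\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia and J. M. Martell, \emph{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}, arXiv:2202.06363.

\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell and T. Toro, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II: Non-symmetric operators and Carleson measure estimates}, arXiv:1908.02268.

\bibitem[Dah]{Dah} B. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. 108 (1986), 1119--1138.

\bibitem[DJK]{DJK} B. Dahlberg, D. Jerison and C. Kenig, \emph{Area integral estimates for elliptic differential operators with nonsmooth coefficients}, Ark. Mat. 22 (1984), 97--108.

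\bibitem[DaiFM]{DaiFM} Z. Dai, J. Feneuil and S. Mayboroda, \emph{Carleson perturbations for the regularity problem}, Rev. Mat. Iberoam. 39 (2023), 2119--2170. Numbering as in arXiv:2203.07992.

\bibitem[DFM]{DFM} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory in domains with boundaries of mixed dimension}, Ast\'erisque 442 (2023). Numbering as in arXiv:2003.09037.

\bibitem[FKP]{FKP} R. Fefferman, C. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991), 65--124.

\bibitem[Fen]{Fen} J. Feneuil, \emph{An alternative proof of the $L^p$-regularity problem for Dahlberg-Kenig-Pipher operators on $\R^n_+$}, arXiv:2310.00645.

\bibitem[FL]{FL} J. Feneuil and L. Li, \emph{Stability of the $L^p$ Poisson-Neumann problem under small perturbations of the coefficients and the domain}, arXiv:2610.39544.

\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou and X. Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\varepsilon$-approximability of bounded harmonic functions}, Duke Math. J. 167 (2018), 1473--1524.

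\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[HLMN]{HLMN} S. Hofmann, P. Le, J. M. Martell and K. Nystr\"om, \emph{The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability}, Anal. PDE 10 (2017), 513--558.

\bibitem[KP]{KP} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients: Part II}, Duke Math. J. 81 (1995), 227--250.

\bibitem[Man]{Man} L. Mand\^o, \emph{Solvability of the Poisson-Dirichlet problem in domains with boundaries of mixed dimension}, arXiv:2608.03373.

\bibitem[MPT]{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, \emph{Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, J. Eur. Math. Soc. (2025); arXiv:2207.10554.

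\bibitem[Ulm]{Ulm} M. Ulmer, \emph{Perturbation theory for the parabolic Regularity and Neumann problem}, arXiv:2408.12529.

\end{thebibliography}

\end{document}
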